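\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\calclayout

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\vm}{v_0^{\min}}
\newcommand{\EE}{\mathscr E_{b,L}(v_0)}
\newcommand{\LL}{\mathcal L_{h,b}}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Magnetic tunneling through a mean value formula]
{Electro-magnetic tunneling through a mean value formula}
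\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81U26, 81Q20}
\keywords{Schr\"odinger operator, tunneling, magnetic field, eigenvalue crossings}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Helffer, Kachmar and
Sundqvist on radial potential wells in a constant magnetic field: the exponential
rate of the eigenvalue splitting for two wells, and the infinitely many eigenvalue
crossings for three equidistant wells. A mean value formula shows that the
oscillatory hopping integral is exactly a Wronskian of two positive radial
functions. No WKB expansion, special function or Laplace asymptotics is then
needed. The proof applies when the distance between the wells is at least
$2+\sqrt2$ times their radius, and it requires no sign condition on the potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tunneling in a magnetic field}

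When a Schr\"odinger operator has several identical wells, its lowest eigenvalues
form an exponentially narrow cluster in the semi-classical limit. Without magnetic
field, the width of the cluster is governed by the Agmon distance between the wells
\cite{HeSj1,Si2}. A magnetic field makes the interaction integrals oscillate. This
has two consequences: lower bounds on the splitting become delicate, and the
eigenvalues in the cluster may cross. The following terminology comes
from~\cite{HKS}.

\begin{definition}\label{def:braid}
The two lowest eigenvalues $\lambda_1(h)\le\lambda_2(h)$ of a family of operators,
counted with multiplicity, have a \emph{braid structure} if both sets
$\{h:\lambda_1(h)<\lambda_2(h)\}$ and $\{h:\lambda_1(h)=\lambda_2(h)\}$ accumulate
at $h=0$.
\end{definition}

\subsection{Radial wells under a constant field}

Fix $b>0$, put $\Ab(x)=\frac12(-x_2,x_1)$, and consider in $L^2(\R^2)$
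\[
 \LL=P_h+V,\qquad P_h=(-\ii h\nabla-b\Ab)^2,\qquad
 V(x)=\sum_{j=0}^{n-1}v_0(|x-z_j|).
\]
Here $n\in\{2,3\}$ and $|z_j-z_l|=L$ for $j\ne l$. The real function
$v_0\in C^\infty([0,\infty))$ satisfies, for some $a\in(0,L/2)$,
\begin{equation}\label{eq:v0}
 \left\{
 \begin{aligned}
 &v_0=0\ \text{ on }[a,\infty),\qquad v_0'(0)=0<v_0''(0),\\
 &v_0(r)>\vm\coloneqq v_0(0)\ \text{ for }r>0.
 \end{aligned}\right.
\end{equation}
In particular $\vm<0$. We denote the eigenvalues of $\LL$ by $\lambda_j(h)$.

Weak magnetic fields were treated in \cite{HeSjPise}. For the present model with
$n=2$, Fefferman, Shapiro and Weinstein \cite{FSW} obtained upper and lower bounds
on the splitting, and Helffer and Kachmar \cite{HK} found its exponential rate.
Both papers assume $L>4(a+b^{-1}|\vm|^{1/2})$. Helffer, Kachmar and Sundqvist
\cite{HKS} relaxed this to $L>4a$ and discovered the braid structure for $n=3$.
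Morin \cite{Mo} then gave a shorter proof for $n=2$ and $L>(2+\sqrt3)a$, which also
yields the prefactor. For non-radial wells the splitting can vanish
\cite{FSW2,Buck}.

Our purpose is to reprove \cite[Thms.~1.2 and 1.4]{HKS} by elementary means. The
statements involve the Agmon distances with and without the well,
\[
 d(r)=\int_0^r\sqrt{\frac{b^2\rho^2}4+v_0(\rho)-\vm}\dd\rho,\qquad
 d_0(r)=\int_0^r\sqrt{\frac{b^2\rho^2}4-\vm}\dd\rho,
\]
the constant
\begin{equation}\label{eq:E}
 \EE=2d(L)-d_0(L),
\end{equation}
and the condition
\begin{equation}\label{eq:cond}
 2d_0(L-a)>d_0(L).
\end{equation}
By Proposition~\ref{prop:const}, \emph{\eqref{eq:cond} holds for all $b>0$ as soon
as $L\ge(2+\sqrt2)a$, and in particular if $L>4a$.}

\subsubsection{Two wells}

\begin{theorem}\label{thm:2}
Let $n=2$ and assume \eqref{eq:v0} and \eqref{eq:cond}. Then $\EE>0$ and
\[
 \lim_{h\searrow0}h\ln\bigl(\lambda_2(h)-\lambda_1(h)\bigr)=-\EE .
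\]
Furthermore,
\[
 \lim_{b\searrow0}\EE=2\int_0^{L/2}\sqrt{v_0(\rho)-\vm}\dd\rho .
\]
\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item This contains \cite[Thm.~1.2]{HKS}, where $L>4a$ and $v_0<0$ on $[0,a)$.
\item In \cite{HK,HKS} the rate is given by a minimization in two variables. The
closed form \eqref{eq:E} appears in \cite[Sec.~4.2]{Mo}. Both expressions are the
decay rate of the same hopping coefficient, so they agree. By
Proposition~\ref{prop:const}, condition \eqref{eq:cond} is then the general
hypothesis \cite[Assumption~3.6]{HKS}.
\item We obtain $\lambda_2(h)-\lambda_1(h)\sim2t_h$ with $t_h$ given by the exact
formula \eqref{eq:t}. We do not compute the prefactor of \cite{Mo}, and we make no
claim when \eqref{eq:cond} fails.
\end{enumerate}
\end{remark}

\subsubsection{Three wells and the braid structure}

Let $\Phi=\sqrt3\,bL^2/(8\pi)$, so that $2\pi\Phi$ is the magnetic flux through the
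triangle formed by the wells.

\begin{theorem}\label{thm:3}
Let $n=3$ and assume \eqref{eq:v0} and \eqref{eq:cond}. For every large integer
$N$, we have $\lambda_1(h)<\lambda_2(h)$ at $h=\Phi/N$, and
$\lambda_1(h)=\lambda_2(h)$ for some $h$ between $\Phi/(N+1)$ and $\Phi/N$. Thus
the lowest eigenvalues have a braid structure. Furthermore, with $\ln0=-\infty$,
\[
 \limsup_{h\searrow0}h\ln\bigl(\lambda_2(h)-\lambda_1(h)\bigr)=-\EE .
\]
\end{theorem}

This contains \cite[Thm.~1.4]{HKS}. That paper also treats two other operators,
the Neumann Laplacian and the magnetic step on a smoothed triangle. They are not
considered here.

\subsection{The method and earlier proofs}

The central difficulty is the hopping coefficient, an oscillatory integral over one
well of the product of two single well ground states. The proof in \cite{HKS}
imports its rate from \cite{HK}. There it is computed from a WKB expansion, from
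the representation in \cite{FSW} by Kummer and Bessel functions, and from the
Laplace method in two variables. The simplest proof known to us is that of
\cite{Mo}. It moves the integral to the line between the wells, inserts the Kummer
representation, evaluates a complex Gaussian integral, and applies the Laplace
method twice, with the normalization supplied by the WKB expansion.

We avoid these computations. Near one well, the ground state of the other well
solves the free equation $P_h\psi=\lambda\psi$. Its circular means are therefore
determined by its value at the center, and the hopping coefficient sees only these
means. This gives the exact formula of Proposition~\ref{prop:hop}, in which no
cancellation is left. Its size follows from one lemma on positive solutions of a
radial equation. Finally, we apply Temple's argument in each symmetry sector. This
replaces the orthonormalized interaction matrix of \cite{HKS,Mo}, as well as the
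exponential estimate of the overlap in \cite{HKS}.

Most ingredients are classical. That angular integration removes the oscillation
was observed, by explicit calculation, in \cite[Prop.~5.1]{FSW}. The mean value
formula is the magnetic analogue of the one for the Helmholtz equation, and
expanding a wave around the center of another radial well is the principle of
multiple scattering theory \cite{KR}. We have not seen it used in this form for the
magnetic hopping coefficient. Temple's inequality \cite[Thm.~XIII.5]{RS} was
applied to double wells by Harrell \cite{Ha}, and reductions by symmetry appear in
\cite{HeSj2,HKS,Buck}. The decay rate of the single well state is a special case of
\cite{HeSj1,Si2}, and Proposition~\ref{prop:gap} is the usual harmonic
approximation \cite{Si1,HeSjPise}; we prove both. As in \cite{HKS}, the crossings
come from the intermediate value theorem. Only textbook results are used without
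proof.

\subsection{Organization}

Section~\ref{sec:abs} contains the spectral reduction, in abstract form. In
Section~\ref{sec:em} we study the single well, compute the hopping coefficient,
verify the hypotheses of the reduction, and deduce Theorems~\ref{thm:2}
and~\ref{thm:3}.

\section{Spectral reduction under a cyclic symmetry}\label{sec:abs}

Let $T_h$ be self-adjoint operators on a Hilbert space $\mathcal H$, whose inner
product is linear in the first variable. Let $U$ be a unitary operator that
commutes with $T_h$ and satisfies $U^n=I$. Then $\mathcal H$ is the orthogonal sum
of the sectors
\[
 \mathcal H_k=\Ker(U-\ee^{2\pi\ii k/n}),\qquad k\in\Z/n\Z,
\]
each of which reduces $T_h$. All asymptotic notation refers to $h\searrow0$.

\begin{assumption}\label{ass}
There are positive numbers $\gamma_h$ and $\varepsilon_h=o(\gamma_h)$, and vectors
$u_j$ ($j\in\Z/n\Z$) in the domain of $T_h$, such that for small $h$:
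\begin{enumerate}
\item $Uu_j=u_{j+1}$ and $\langle u_j,u_l\rangle=\delta_{jl}+o(1)$;
\item $\|T_hu_0\|=\OO(\varepsilon_h)$;
\item the spectral subspace of $T_h$ for $(-\infty,\gamma_h)$ has dimension at
most $n$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:red}
Under Assumption~\ref{ass} and for small $h$, the spectrum of $T_h$ below
$\gamma_h$ consists, with multiplicity, of the $n$ eigenvalues
$\mu_k(h)=\inf\sigma(T_h|_{\mathcal H_k})$. They satisfy
\begin{equation}\label{eq:red}
 \mu_k(h)=(1+o(1))\sum_{j\in\Z/n\Z}\ee^{2\pi\ii jk/n}\langle T_hu_0,u_j\rangle
 +\OO(\varepsilon_h^2/\gamma_h).
\end{equation}
\end{proposition}

\begin{proof}
The vector $\varphi_k=n^{-1/2}\sum_j\ee^{-2\pi\ii jk/n}u_j$ lies in $\mathcal H_k$.
It satisfies $\|\varphi_k\|\to1$ and $\|T_h\varphi_k\|=\OO(\varepsilon_h)$. Hence
each of the $n$ sectors carries some spectrum below $\gamma_h$. By (3), each
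carries exactly one simple eigenvalue $\mu_k(h)$ there, and nothing else.

Write $\varphi_k=\varphi'+\varphi''$, where $\varphi'$ is the orthogonal projection
on the corresponding eigenvector. The spectral theorem gives
\[
 \gamma_h\|\varphi''\|\le\|T_h\varphi''\|\le\|T_h\varphi_k\|=\OO(\varepsilon_h).
\]
So $\|\varphi'\|\to1$, and
\[
 \langle T_h\varphi_k,\varphi_k\rangle
 =\mu_k(h)\|\varphi'\|^2+\langle T_h\varphi'',\varphi''\rangle
 =\mu_k(h)\|\varphi'\|^2+\OO(\varepsilon_h^2/\gamma_h).
\]
By symmetry, the left side equals the sum in \eqref{eq:red}.
\end{proof}

\section{Tunneling between radial wells}\label{sec:em}

\subsection{Preliminaries}

We use the same letter for a radial function and its profile, and write
$z\wedge x=z_1x_2-z_2x_1$ for vectors $z,x\in\R^2$. The magnetic translation
\[
 (\tau_z\psi)(x)=\ee^{\ii b\,z\wedge x/2h}\,\psi(x-z)
\]
is unitary with inverse $\tau_{-z}$. It commutes with $P_h$ and translates
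potentials by $z$. We may therefore place the barycenter of the wells at the
origin. We then label them by $j\in\Z/n\Z$ so that $z_{j+1}=Rz_j$, where $R$ is
the counterclockwise rotation by $2\pi/n$. In polar coordinates,
\begin{equation}\label{eq:P}
 P_h=-h^2\Delta+\frac{b^2r^2}4+\ii hb\,\partial_\theta .
\end{equation}
Thus $P_h$ commutes with all rotations, and $\LL$ commutes with
$U\psi=\psi\circ R^{-1}$.

\begin{proposition}\label{prop:const}
Let $L>2a$. Then $\EE>0$, and its limit as $b\searrow0$ is the one stated in
Theorem~\ref{thm:2}. Condition \eqref{eq:cond} is equivalent to $\EE<2d(L-a)$, and
it holds if $L\ge(2+\sqrt2)a$.
\end{proposition}

\begin{proof}
Since $d-d_0$ is constant on $[a,\infty)$,
\begin{align*}
 \EE&=2d(L/2)+\bigl[d_0(L)-2d_0(L/2)\bigr],\\
 2d(L-a)-\EE&=2d_0(L-a)-d_0(L).
\end{align*}
The bracket is non-negative because $d_0$ is convex with $d_0(0)=0$, and it tends
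to $0$ with $b$. This proves all assertions but the last. For that one, note that
\[
 \frac{d_0(r)}{r^2}=\int_0^1\sqrt{\frac{b^2s^2}4+\frac{|\vm|}{r^2}}\dd s
\]
is strictly decreasing. Hence $2d_0(L-a)>2(1-a/L)^2d_0(L)$, and
$2(1-a/L)^2\ge1$ when $L\ge(2+\sqrt2)a$.
\end{proof}

\subsection{The single well}

\subsubsection{Two radial solutions}

The non-magnetic operator $-h^2\Delta+b^2r^2/4+v_0$ has a confining potential. Its
lowest eigenvalue $\lambda=\lambda(h)$ is therefore simple, with a positive
normalized eigenfunction $u$ \cite[Thm.~XIII.47]{RS}. By uniqueness $u$ is radial,
so \eqref{eq:P} gives
\begin{equation}\label{eq:u}
 (P_h+v_0)u=\lambda u .
\end{equation}
Put $\kappa=v_0''(0)/2$ and $\omega=\sqrt{b^2+4\kappa}>b$. We have
$v_0=\vm+\kappa r^2+\OO(r^3)$ on $[0,\infty)$. The trial state
$g=\ee^{-\omega r^2/4h}$ and the inequality $v_0\ge\vm$ yield
\begin{equation}\label{eq:lambda}
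 \frac{b^2}4\int_{\R^2}|x|^2u^2\dd x\le\lambda-\vm\le\omega h+\OO(h^{3/2}).
\end{equation}
In particular $\lambda\to\vm<0$, and the mass of $u$ concentrates at the origin.

We also need the radial solution of $P_hf=\lambda f$ with $f(0)=1$. It is the
entire series $f(r)=\sum_{k\ge0}c_kr^{2k}$ with $c_{-1}=0$, $c_0=1$ and
\[
 4h^2k^2c_k=-\lambda c_{k-1}+\tfrac14b^2c_{k-2}\qquad(k\ge1).
\]
For small $h$ all coefficients are positive, so $f$ is positive and increasing. The
two profiles solve
\begin{equation}\label{eq:ode}
 h^2(ru')'=r\Bigl(\frac{b^2r^2}4+v_0-\lambda\Bigr)u,\qquad
 h^2(rf')'=r\Bigl(\frac{b^2r^2}4-\lambda\Bigr)f .
\end{equation}
By \eqref{eq:lambda} there is $C$ such that $ru'$ is increasing for
$r\ge C\sqrt h$. If $u'$ were non-negative at such a point, $u$ would be
non-decreasing from there on, contradicting $u\in L^2$. Hence
\begin{equation}\label{eq:mono}
 u'(r)<0\quad\text{for }r\ge C\sqrt h .
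\end{equation}

\subsubsection{Exponential rates}

\begin{lemma}\label{lem:log}
Let $y_h$ be positive radial $C^2$ solutions of $h^2\Delta y_h=Q_hy_h$ on $\R^2$.
Assume that the continuous radial functions $Q_h$ converge locally uniformly to
$Q$, with $Q(r)>0$ for $r>0$. Let $\sigma\in\{1,-1\}$ and assume that, for each
$\delta>0$, $\sigma y_h'\ge0$ on $[\delta,\infty)$ when $h$ is small. Then
\[
 \frac{hy_h'(r)}{y_h(r)}\to\sigma\sqrt{Q(r)},\qquad
 h\ln\frac{y_h(r)}{y_h(0)}\to\sigma\int_0^r\sqrt{Q(\rho)}\dd\rho .
\]
The first limit holds for each $r>0$, the second locally uniformly on $[0,\infty)$.
\end{lemma}

\begin{proof}
A positive solution of $\Delta w=Ww$ in the unit disc, with $|W|\le M$, satisfies
$|\nabla w(0)|\le C_Mw(0)$. This is Harnack's inequality combined with the interior
gradient estimate \cite[Thms.~8.20 and 3.9]{GT}. Applied to $w=y_h(x+h\,\cdot)$, it
shows that $p_h=hy_h'/y_h$ is bounded on bounded intervals, uniformly for small
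$h$. By dominated convergence it is enough to prove the first limit.

Fix $r>0$, put $k=\sqrt{Q(r)}$, and let $p_h(r)\to p$ along a sequence
$h\searrow0$. The function $Y_h(s)=y_h(r+hs)/y_h(r)$ solves
\[
 Y_h''+\frac h{r+hs}Y_h'=Q_h(r+hs)Y_h,\qquad Y_h(0)=1,\quad Y_h'(0)=p_h(r).
\]
By continuous dependence on the coefficients and the data, it converges locally
uniformly on $\R$ to $Y(s)=\cosh ks+(p/k)\sinh ks$. Now $Y\ge0$ and $\sigma Y$ is
non-decreasing, so $Y$ stays bounded as $\sigma s\to-\infty$. This forces
$p=\sigma k$.
\end{proof}

\begin{proposition}\label{prop:rates}
For every $r>0$, as $h\searrow0$,
\begin{align*}
 h\ln u(r)&\to-d(r), & hu'(r)/u(r)&\to-d'(r),\\
 h\ln f(r)&\to d_0(r), & hf'(r)/f(r)&\to d_0'(r).
\end{align*}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:log} to $f$ with $\sigma=1$, and to $u$ with $\sigma=-1$,
using \eqref{eq:ode} and \eqref{eq:mono}. It remains to see that $h\ln u(0)\to0$.
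By \eqref{eq:lambda} and the lemma,
\[
 1+o(1)=\int_{|x|<1}u^2\dd x
 =u(0)^2\,\ee^{o(1)/h}\int_{|x|<1}\ee^{-2d(|x|)/h}\dd x .
\]
The last integral lies between $ch^2$ and $\pi$ for some $c>0$, because
$0\le d(r)\le Cr$ on $[0,1]$. The claim follows.
\end{proof}

\subsection{The hopping coefficient}

Set $V_j=v_0(|\cdot-z_j|)$ and $u_j=\tau_{z_j}u$. By \eqref{eq:u},
\begin{equation}\label{eq:uj}
 (P_h+V_j)u_j=\lambda u_j,\qquad Uu_j=u_{j+1}.
\end{equation}

\begin{proposition}\label{prop:hop}
For small $h$ and $j\ne l$, we have
$\langle V_lu_j,u_l\rangle=-t_h\,\ee^{\ii b\,z_j\wedge z_l/2h}$, where
\begin{equation}\label{eq:t}
 t_h=2\pi h^2L\,u(L)\bigl(f'(L)u(L)-f(L)u'(L)\bigr).
\end{equation}
Moreover $t_h>0$ and $h\ln t_h\to-\EE$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The mean value formula.}
Let $\psi=\tau_{-z_l}u_j$. By \eqref{eq:uj}, $P_h\psi=\lambda\psi$ in the disc
$|x|<L-a$, and this disc contains the support of $v_0$. Since $P_h$ commutes with
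rotations, the mean $m(r)$ of $\psi$ over the circle $|x|=r$ is a smooth radial
solution of the same equation. So $r(m'f-mf')$ is constant. It vanishes at $r=0$,
and therefore
\[
 m(r)=\psi(0)f(r)\qquad(0\le r<L-a).
\]
As $v_0u$ is real and radial, we obtain
\[
 \langle V_lu_j,u_l\rangle=\int_{\R^2}v_0u\,\psi\dd x
 =2\pi\psi(0)\int_0^Lv_0uf\,r\dd r .
\]
Here $\psi(0)=u_j(z_l)=\ee^{\ii b\,z_j\wedge z_l/2h}u(L)$.

\textbf{Step 2: The Wronskian.}
By \eqref{eq:ode}, $rv_0uf=-h^2\bigl(r(f'u-fu')\bigr)'$. Integration over $[0,L]$
gives \eqref{eq:t}, which we rewrite as
\[
 t_h=2\pi hL\,u(L)^2f(L)\Bigl(\frac{hf'(L)}{f(L)}-\frac{hu'(L)}{u(L)}\Bigr).
\]
By Proposition~\ref{prop:rates}, the last factor tends to $d_0'(L)+d'(L)>0$, and
$h\ln\bigl(u(L)^2f(L)\bigr)\to-2d(L)+d_0(L)$.
\end{proof}

\subsection{Verifying Assumption~\ref{ass}}

We take $T_h=\LL-\lambda$ and the vectors $u_j$ above.

\begin{proposition}\label{prop:gap}
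Let $\gamma_h=(\omega-b)h/2$. For small $h$, the spectral subspace of $T_h$ for
$(-\infty,\gamma_h)$ has dimension at most $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:P}, $P_h+\kappa r^2$ is the harmonic oscillator
$-h^2\Delta+\omega^2r^2/4$ plus $\ii hb\,\partial_\theta$. Its eigenvalues are
\[
 h\omega(2k+|\ell|+1)-hb\ell\qquad(k=0,1,2,\dots,\ \ell\in\Z).
\]
The lowest one is simple, with eigenfunction $g$, and the next one is
$(2\omega-b)h$.

Choose smooth real functions with $\chi_\infty^2+\sum_j\chi_j^2=1$ and gradients
$\OO(h^{-2/5})$, such that $\chi_j=1$ for $|x-z_j|\le h^{2/5}$ and $\chi_j=0$ for
$|x-z_j|\ge2h^{2/5}$. By \eqref{eq:v0},
\begin{align*}
 V&=\vm+\kappa|x-z_j|^2+\OO(h^{6/5})&&\text{on }\supp\chi_j,\\
 V&\ge\vm+ch^{4/5}&&\text{on }\supp\chi_\infty,
\end{align*}
for some $c>0$. Let $\psi$ be in the domain of $\LL$ and orthogonal to the $n$
functions $\chi_j\tau_{z_j}g$, so that $\chi_j\psi\perp\tau_{z_j}g$. The IMS
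localization formula, summed over all $n+1$ cut-off functions, gives
\begin{align*}
 \langle\LL\psi,\psi\rangle
 &=\sum_\chi\Bigl(\langle\LL\chi\psi,\chi\psi\rangle
   -h^2\bigl\||\nabla\chi|\psi\bigr\|^2\Bigr)\\
 &\ge\bigl(\vm+(2\omega-b)h-Ch^{6/5}\bigr)\|\psi\|^2 .
\end{align*}
By \eqref{eq:lambda} this is at least $(\lambda+\gamma_h)\|\psi\|^2$ for small $h$.
The min-max principle concludes the proof.
\end{proof}

\begin{proposition}\label{prop:mu}
Assume \eqref{eq:cond}. For small $h$, the $n$ lowest eigenvalues of $\LL$ are the
ground state energies $E_k(h)=\inf\sigma(\LL|_{\mathcal H_k})$ of the sectors, and
\begin{equation}\label{eq:Ek}
 E_k(h)=\lambda-t_h\sum_{j=1}^{n-1}\ee^{2\pi\ii jk/n}\,
 \ee^{\ii b\,z_0\wedge z_j/2h}+o(t_h).
\end{equation}
\end{proposition}

\begin{proof}
Every point of the plane is at distance at least $L/2$ from one of two given wells.
So \eqref{eq:lambda} gives $\langle u_j,u_l\rangle=\delta_{jl}+o(1)$.

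Put $\varepsilon_h=u(L-a)$. By \eqref{eq:mono}, $|u_j|\le\varepsilon_h$ on
$\supp V_l$ for $l\ne j$. Since $T_hu_0=\sum_{l\ne0}V_lu_0$ by \eqref{eq:uj}, it
follows that $\|T_hu_0\|=\OO(\varepsilon_h)$ and
\[
 \langle T_hu_0,u_0\rangle=\OO(\varepsilon_h^2),\qquad
 \langle T_hu_0,u_j\rangle=\langle V_ju_0,u_j\rangle+\OO(\varepsilon_h^2)
 \quad(j\ne0).
\]
By Proposition~\ref{prop:rates}, $h\ln\varepsilon_h\to-d(L-a)<0$. Hence
$\varepsilon_h=o(\gamma_h)$, and Assumption~\ref{ass} holds by \eqref{eq:uj} and
Proposition~\ref{prop:gap}. Since $2d(L-a)>\EE$ by Proposition~\ref{prop:const},
we also have $\varepsilon_h^2/\gamma_h=o(t_h)$. It remains to insert
Proposition~\ref{prop:hop} in \eqref{eq:red}.
\end{proof}

\subsection{The case $n=2$: Proof of Theorem~\ref{thm:2}}

Here $z_1=-z_0$, so \eqref{eq:Ek} reads $E_k(h)=\lambda-(-1)^kt_h+o(t_h)$.
Therefore
\[
 \lambda_2(h)-\lambda_1(h)=(2+o(1))\,t_h .
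\]
The theorem follows from Propositions~\ref{prop:hop} and~\ref{prop:const}.\qed

\subsection{The case $n=3$: Proof of Theorem~\ref{thm:3}}

Now $z_0\wedge z_1=-z_0\wedge z_2=\sqrt3L^2/6$, so \eqref{eq:Ek} reads
\begin{equation}\label{eq:three}
 E_k(h)=\lambda-2t_h\cos\Bigl(\frac{2\pi}3\Bigl(\frac\Phi h+k\Bigr)\Bigr)+o(t_h).
\end{equation}
Hence $\lambda_2(h)-\lambda_1(h)\le(4+o(1))t_h$. At $h=\Phi/N$ the cosine equals
$1$ for $k\equiv-N\pmod 3$, and $-\frac12$ for the two other values of $k$. For
large $N$ the sector $k\equiv-N$ is then strictly the lowest one, and
$\lambda_2(h)-\lambda_1(h)=(3+o(1))t_h$. Together with Proposition~\ref{prop:hop},
these two estimates give the upper limit.

Each $E_k$ is continuous in $h$. Indeed, the dilation $x=\sqrt h\,y$ preserves the
sectors and transforms $h^{-1}\LL$ into
$(-\ii\nabla-b\Ab)^2+h^{-1}V(\sqrt h\,y)$. The first term does not depend on $h$,
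and the second is continuous in $h>0$ for the uniform norm.

Fix a large $N$ and take $k\equiv-N$. The continuous function
\[
 h\mapsto E_k(h)-\min_{l\ne k}E_l(h)
\]
is negative at $\Phi/N$ and positive at $\Phi/(N+1)$. It vanishes at some point in
between. There two sectors share the lowest energy, that is,
$\lambda_1(h)=\lambda_2(h)$.\qed

\begin{remark}
By \eqref{eq:three}, $E_k-E_{k+1}$ is negative at $h=\Phi/N$ for large
$N\equiv-k$, and positive for large $N\equiv-k-1$. So any two of the three branches
cross infinitely often, as in \cite[Thm.~3.9]{HKS}.
\end{remark}

\end{document}
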